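\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}

\newcommand{\B}{\mathscr B}
\newcommand{\cba}{\mathscr B_{m,n}(\boldsymbol\delta)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\wt}{wt}

\title[Blocks of cyclotomic Brauer algebras]{On the blocks of the cyclotomic Brauer algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

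\begin{document}

\begin{abstract}
We classify the blocks of the cyclotomic Brauer algebras $\cba$ for all $m$ and $n$, all parameters and all characteristics. The semisimplicity criterion of Rui and Xu, in corrected form, is the case in which every block has a single cell module. The classification also covers Brauer and walled Brauer algebras in positive characteristic. For $m\ge3$, we show that deciding the block relation from cores and weights is NP-hard.
\end{abstract}
\maketitle

\section{Introduction}

H\"aring-Oldenburg \cite{HO} attached to the reflection group $G(m,1,n)$ a diagram algebra $\cba$, the cyclotomic Brauer algebra. The case $m=1$ is the Brauer algebra $\B_n(\delta)$. Rui and Xu \cite[Theorem~A]{RX} gave a criterion for $\cba$ to be semisimple. Since the algebra is cellular, it is semisimple exactly when no two of its cell modules lie in the same block.

Our aim is to answer the finer question of which cell modules lie in the same block, with no restriction on the characteristic or on the parameters.

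Throughout, $F$ is a field of characteristic $p\ge0$ over which $x^m-1$ splits. Let $\zeta\in\mathbb C$ be a primitive $m$-th root of unity, and fix a ring homomorphism $\Z[\zeta]\to F$, $\zeta\mapsto\xi$. The parameters $\delta_a\in F$ are indexed by $\Z_m=\Z/m\Z$. They satisfy $\delta_a=\delta_{-a}$, as they must (Remark~\ref{symm}). For $r\in\Z_m$, put
\[
\bar\delta_r=\sum_{a\in\Z_m}\delta_a\xi^{ra},\qquad
\varepsilon_r=\begin{cases}1,&\text{if }r=-r,\\0,&\text{if }r\ne-r.\end{cases}
\]
The cell modules $\Delta(\la)$ are indexed by the set $\La_{m,n}$ of $m$-partitions $\la=(\la^{(r)})_{r\in\Z_m}$ with $|\la|\in\{n,n-2,\dots\}$. We write $\la\sim\mu$ if $\Delta(\la)$ and $\Delta(\mu)$ lie in the same block. For a partition $\nu$ with conjugate $\nu'$, let
\[
\beta(\nu)=\{\nu'_i-i\mid i\ge1\}\subset\Z .
\]

\begin{Defn}\label{refl}
Let $r\in\Z_m$ and $d\in\Z$. An $m$-partition $\mu$ is an \emph{$(r,d)$-reflection} of $\la$ if there are $a\in\beta(\la^{(r)})$ and $b\in\beta(\la^{(-r)})$, distinct when $r=-r$, such that the $\beta$-sets of $\mu$ arise from those of $\la$ by replacing $a$ with $a-t$ and $b$ with $b-t$, where
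\[
t=a+b+1+\varepsilon_r-d .
\]
\end{Defn}

This relation is symmetric in $\la$ and $\mu$, and $|\mu|=|\la|-2t$. When $p=0$, the $p$-core of a partition means the partition itself. Our main result is the following.

\begin{THEOREM}\label{A}
Let $m,n\ge1$.
\begin{itemize}
\item[(a)] Suppose $p\nmid m$. Then $\sim$ is the equivalence relation generated by the pairs $\la,\mu\in\La_{m,n}$ for which either
\begin{itemize}
\item[(1)] $\la^{(r)}$ and $\mu^{(r)}$ have the same size and the same $p$-core for every $r$, or
\item[(2)] $\mu$ is an $(r,d)$-reflection of $\la$ for some $r,d$ with $md=\bar\delta_r$ in $F$.
\end{itemize}
\item[(b)] Suppose $p\mid m$. For a root $u\in F$ of $x^m-1$, put $\hat\delta(u)=\sum_a\delta_au^a$ and $n_u(\la)=\sum_{r:\,\xi^r=u}|\la^{(r)}|$. Then $\la\sim\mu$ if and only if, for every $u$, the function
\[
\begin{cases}
n_u,&\text{if }\hat\delta(u)\ne0,\\
n_u-n_{u^{-1}},&\text{if }\hat\delta(u)=0\text{ and }u\ne u^{-1},\\
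n_u\bmod2,&\text{if }\hat\delta(u)=0\text{ and }u=u^{-1}
\end{cases}
\]
takes the same value at $\la$ and at $\mu$.
\end{itemize}
\end{THEOREM}

Asking when $\sim$ is trivial gives the semisimplicity criterion. As in \cite{RS}, let
\[
\Z(n)=\{i\in\Z\mid4-n\le i\le n-2\}\cup\{i\in2\Z\mid4-2n\le i\le0\}.
\]

\begin{THEOREM}\label{Bthm}
Let $m,n\ge2$. Then $\cba$ is semisimple if and only if
\begin{itemize}
\item[(1)] $p\nmid m\cdot n!$,
\item[(2)] $\bar\delta_r\ne md$ in $F$ whenever $r=-r$ and $d\in\Z(n)$,
\item[(3)] $\bar\delta_r\ne md$ in $F$ whenever $r\ne-r$, $d\in\Z$ and $|d|\le n-2$.
\end{itemize}
\end{THEOREM}

This differs from \cite[Theorem~A]{RX}, which needs correction (Remark~\ref{error}). An error in that statement was pointed out by Bowman, Cox and De Visscher \cite[\S1]{BCD}. Theorem~\ref{Bthm} can also be extracted from \cite{BCD} together with \cite{R,RS,CDDM}, and criteria of the same shape for two colours appear in \cite{LL}. The new content of this paper is in Theorems~\ref{A} and~\ref{C}.

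In characteristic zero, the blocks were found in \cite{CDM1,CDM2} for Brauer algebras, in \cite{CDDM} for walled Brauer algebras and in \cite{BCD} for cyclotomic Brauer algebras. In positive characteristic, \cite{CDM2,CDDM} give a necessary condition in terms of orbits of an affine Weyl group, and \cite{CDM2} shows that it is not sufficient. King \cite{K} proved that for Brauer algebras these orbits are the \emph{limiting blocks}, that is, the classes of the relation ``$\la\sim\mu$ for all large $n$ of the appropriate parity''. We know of no earlier classification valid for all $n$ and $p$, even when $m=1$.

One would like to replace the chains in Theorem~\ref{A}(a) by a list of invariants, as in (b). The next result describes what happens for $m=1$, and gives an obstruction for $m\ge3$. Note that $\B_n(\delta)$ admits no reflections in (2) unless $\delta$ lies in the prime field.

\begin{THEOREM}\label{C}
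Suppose $p>0$.
\begin{itemize}
\item[(a)] Let $p$ be odd and $\delta\in\mathbb F_p$. The blocks of $\B_n(\delta)$ inside one limiting block correspond to the connected components of an explicit graph with at most $2^{(p-1)/2}$ vertices (Definition~\ref{graph}). For every $p$ and $\delta$, the number $2^{(p-1)/2}$ of blocks is attained for some $n$.
\item[(b)] Let $p=2$. For $\B_n(0)$, we have $\la\sim\mu$ if and only if $\la$ and $\mu$ have the same $2$-core. For $\B_n(1)$, we have $\la\sim\mu$ if and only if their numbers of boxes of even content have the same parity.
\item[(c)] Fix $m\ge3$. Given $p\nmid m$, $n$ and the cores and weights of $\la,\mu\in\La_{m,n}$, in binary abacus coordinates, it is NP-hard to decide whether $\la\sim\mu$ for $\B_{m,n}(\boldsymbol0)$.
\end{itemize}
\end{THEOREM}

Thus, unless $\mathrm P=\mathrm{NP}$, for $m\ge3$ there is no complete set of block invariants that can be computed from these data in polynomial time, uniformly in $p$. We make no such claim for $m\le2$ or for fixed $p$.

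The idea of the proof of Theorem~\ref{A} is as follows. We regard $\cba$ as a fibre of one algebra over a polynomial ring over $\Z[\zeta]$. A central idempotent of the generic algebra is regular at a point as soon as it is regular along every divisor through that point. The blocks at the point are therefore generated by the blocks along these divisors. This principle is known: see Thiel \cite{T}, who illustrates it with a small Brauer algebra, and the related work \cite{BR,Ch}. In our family, every divisor either has characteristic zero or has generic parameters, and in both cases the blocks can be determined. The suggestion that the linkages for all the integers $\delta+rp$ should survive modulo $p$ is due to Cox, De Visscher and Martin \cite[\S5]{CDM2}.

Section~2 recalls the algebras and their cell modules. Section~3 treats the fibres in codimension one. Theorems~\ref{A} and~\ref{Bthm} are proved in Section~4, and Theorem~\ref{C} in Section~5.

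\section{Cyclotomic Brauer algebras}

Let $R$ be a commutative $\Z[\zeta]$-algebra containing elements $\delta_a=\delta_{-a}$, $a\in\Z_m$. A \emph{labelled diagram} is a Brauer diagram whose strands are oriented and labelled by $\Z_m$. Reversing a strand and negating its label does not change the diagram. The algebra $\cba$ has as $R$-basis the labelled diagrams with $n$ top and $n$ bottom vertices. To multiply, one stacks the diagrams, orients each resulting strand coherently, adds the labels along it, and replaces each closed loop with label $a$ by the factor $\delta_a$.

The diagrams without horizontal arcs form the group $W_{m,n}=\Z_m\wr\mathfrak S_n$. We write $s_i,e_i$ for the usual Brauer generators, and $t_i$ for the identity diagram with label $1$ on its $i$-th strand, oriented downwards.

\begin{Remark}\label{symm}
The condition $\delta_a=\delta_{-a}$ is not stated in \cite{RX}, but for $n\ge2$ the relations given there imply
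\[
\delta_ae_1=e_1t_1^ae_1=e_1s_1t_1^as_1e_1=e_1t_2^ae_1=e_1t_1^{-a}e_1=\delta_{-a}e_1 .
\]
So it holds whenever the diagrams are a basis. If it fails over $F$, all $e_i$ vanish and those relations define $FW_{m,n}$. For $n=1$ the parameters play no role.
\end{Remark}

The algebras $RW_{m,k}$ and $\cba$ are cellular, compatibly with base change \cite{GL}, \cite[5.11]{RY}. We label the cell modules $S^\la$ of $RW_{m,k}$ so that, over $\mathbb Q(\zeta)$, the module $S^\la$ is induced from the $\prod_rW_{m,|\la^{(r)}|}$-module $\bigotimes_rS^{\la^{(r)}}$. Here $S^{\la^{(r)}}$ is the usual Specht module, with every $t_i$ acting on it as $\zeta^r$. This differs from the convention of \cite{RX} only by a relabelling. If $|\la|=k=n-2f$, then
\begin{equation}\label{cell}
\Delta(\la)=V_f\otimes_{RW_{m,k}}S^\la ,
\end{equation}
where $V_f$ has as basis the labelled diagrams with $n$ top vertices, $k$ bottom vertices and no bottom arc. A product having a bottom arc is zero in $V_f$.

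The walled Brauer algebra $\B^{\rm w}_{k,l}(d)$ is the subalgebra of $\B_{k+l}(d)$ spanned by the diagrams in which a strand crosses a wall after the $k$-th vertices if and only if it is horizontal. It is cellular \cite[\S2]{CDDM}. Its labels are the pairs of partitions $(\la,\nu)$ with $k-|\la|=l-|\nu|\ge0$, and its cell modules are given by the analogue of \eqref{cell}. A \emph{$d$-reflection} of a partition, or of a pair of partitions, means the operation of Definition~\ref{refl} with $\varepsilon_r=1$, or with $\varepsilon_r=0$, respectively.

We use the following facts about cellular algebras. A central element acts on each cell module by a scalar. Indeed, its left and right actions agree on the corresponding layer of the algebra, and this layer is the tensor product of a left and a right cell module. Over a field, each cell module therefore lies in one block. Two cell modules lie in the same block if and only if their central characters agree, so $\sim$ is unaffected by field extension. By \cite[3.8, 3.9]{GL}, the relation $\sim$ is generated by the pairs of cell modules with a common composition factor, and the algebra is semisimple if and only if $\sim$ is equality.

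Write $\la\approx\mu$ if $|\la|=|\mu|$ and $S^\la,S^\mu$ lie in the same block of $FW_{m,|\la|}$. The next lemma is classical.

\begin{Lemma}\label{group}
If $p\nmid m$, then $\la\approx\mu$ is condition (1) of Theorem~\ref{A}(a). If $p\mid m$, then $\la\approx\mu$ if and only if $n_u(\la)=n_u(\mu)$ for all $u$.
\end{Lemma}

\begin{proof}
Let $q$ be the $p$-part of $m$, with $q=1$ if $p=0$. The group algebra $F\Z_m$ is a product of copies of $F\Z_q$, one for each distinct root $u$ of $x^m-1$. Hence $FW_{m,k}$ is a product, over the tuples $(k_u)$ with sum $k$, of matrix algebras over the group algebras of $\prod_u\Z_q\wr\mathfrak S_{k_u}$. The module $S^\la$ has the same composition factors as the corresponding induced module over $F$, so it belongs to the factor with $k_u=n_u(\la)$. If $q=1$, apply Nakayama's rule \cite[6.1.21]{JK}. If $q>1$, the base group is a normal $p$-subgroup containing its centraliser, so each factor is a single block.
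\end{proof}

\section{Blocks in codimension one}

We begin with the principle mentioned in the introduction. It is a case of the results of \cite{T}, and we include a short proof. For a prime ideal $\fq$ of $R$, write $\sim_\fq$ for the block relation over the residue field $k(\fq)$.

\begin{Lemma}\label{purity}
Let $R$ be a regular Noetherian domain with fraction field $K$. Let $A$ be a cellular $R$-algebra with finite label set $\La$, and suppose $KA$ is semisimple. For every prime $\fq$, the equivalence relation $\sim_\fq$ is generated by the relations $\sim_\fp$, where $\fp\subset\fq$ has height one.
\end{Lemma}

\begin{proof}
For $X\subset\La$, let $1_X\in KA$ be the central idempotent which acts as $1$ on the cell modules labelled by $X$, and as $0$ on the others. We claim that, for any prime $\fq$,
\begin{equation}\label{idem}
X\text{ is a union of $\sim_\fq$-classes}\iff1_X\in R_\fq A .
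\end{equation}
The implication $\Leftarrow$ follows by reducing $1_X$ modulo $\fq$.

Conversely, suppose $X$ is a union of classes. Let $S$ be the completion of $R_\fq$, which is a domain. Lift the sum of the corresponding block idempotents of $k(\fq)A$ to an idempotent $e\in SA$. The direct summands $eSA(1-e)$ and $(1-e)SAe$ of $SA$ reduce to zero, so they vanish by Nakayama's lemma. Thus $e$ is central. It acts on each cell module as $0$ or $1$, and the value can be read in $k(\fq)$. Hence $e=1_X$ over the fraction field of $S$. The coordinates of $1_X$ in a basis of $A$ therefore lie in $S\cap K=R_\fq$. This proves \eqref{idem}.

As $R_\fq$ is normal, it is the intersection of the rings $R_\fp$ with $\fp\subset\fq$ of height one. Since $A$ is free, \eqref{idem} shows that $X$ is a union of $\sim_\fq$-classes if and only if it is a union of $\sim_\fp$-classes for all such $\fp$.
\end{proof}

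Next we treat generic parameters, using the description of the layers as inflations due to K\"onig and Xi \cite{KX}.

\begin{Lemma}\label{generic}
Suppose $\delta_0$ is transcendental over the subfield of $F$ generated by the $\delta_a$ with $a\ne0$. Then $\cba$ is a product of matrix algebras over the algebras $FW_{m,n-2f}$, $0\le f\le n/2$, and $\sim$ coincides with $\approx$. The same holds for $\B^{\rm w}_{k,l}(d)$ with $d$ transcendental over the prime field, using the groups $\mathfrak S_{k-f}\times\mathfrak S_{l-f}$.
\end{Lemma}

\begin{proof}
Let $J_f$ be the ideal spanned by the diagrams with at least $f$ arcs in each row. Put $H=FW_{m,n-2f}$, and let $P$ be the set of configurations of $f$ labelled arcs in one row. A diagram with exactly $f$ arcs in each row consists of two elements of $P$ and one of $W_{m,n-2f}$. This identifies $J_f/J_{f+1}$ with the space $M_P(H)$ of $P\times P$ matrices, with product $X\circ Y=X\Phi Y$. The entry $\Phi_{\alpha,\alpha'}$ is obtained by gluing $\alpha$ to $\alpha'$. It is either zero, or a group element multiplied by one parameter for each loop.

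There are at most $f$ loops. There are exactly $f$ if and only if $\alpha$ and $\alpha'$ have the same underlying arcs, and then the group element is $1$. Given $\alpha$, exactly one $\alpha'$ produces $f$ loops all labelled $0$, and vice versa. Hence
\[
\Phi=\delta_0^f\,\Pi+(\text{terms of lower degree in }\delta_0)
\]
for a permutation matrix $\Pi$. The determinant of $\Phi$ on the $F$-space $H^P$ is thus a polynomial in $\delta_0$ with leading coefficient $\pm1$. So $\Phi$ is invertible.

The map $X\mapsto X\Phi$ is now an algebra isomorphism $J_f/J_{f+1}\to M_P(H)$. Under it, $\Delta(\la)$ becomes $(S^\la)^P$ for $|\la|=n-2f$. An ideal with an identity element is a direct factor, so $\cba\cong\prod_fJ_f/J_{f+1}$, and the assertions follow. In the walled case, take for $P$ the configurations of $f$ unlabelled arcs crossing the wall; then $\Pi$ is the identity.
\end{proof}

We turn to characteristic zero. The content of the box $(i,j)$ is $j-i$. Let $N_c(\nu)$ be the number of boxes of content $c$ in $\nu$. Counting column by column gives
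\begin{equation}\label{content}
N_{-c}(\nu)=\#\{x\in\beta(\nu)\mid x\ge c\}-\#\{x\in\Z\mid c\le x<0\}.
\end{equation}

\begin{Theorem}[\cite{W,CDM1,CDM2,CDDM}]\label{known}
Let $p=0$ and $d\in F$. If $d\notin\Z$, then $\B_N(d)$ and $\B^{\rm w}_{k,l}(d)$ are semisimple. Suppose $d\in\Z$.
\begin{itemize}
\item[(a)] Two labels $\la$ of $\B_N(d)$ lie in the same block if and only if their sequences $(\la'_i-i+1-d/2)_{i\ge1}$ differ by a finite permutation and an even number of sign changes.
\item[(b)] Two labels $(\la,\nu)$ of $\B^{\rm w}_{k,l}(d)$ lie in the same block if and only if they have the same function $c\mapsto N_c(\la)-N_{-d-c}(\nu)$.
\end{itemize}
\end{Theorem}

Part (a) is \cite[Corollary~6.7 and \S8]{CDM1} in the form of \cite[Theorem~4.2]{CDM2}. Part (b) is the balancing condition of \cite[Corollary~7.7]{CDDM}. By \eqref{content}, it says that the two labels have the same multiset union of $\beta(\la)$ and $d-1-\beta(\nu)$.

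These results are stated there for simple modules. The only label without a simple module is the empty one when $d=0$ and the algebra has at least two strands. Its cell module shares a composition factor with that of $(2)$, respectively $((1),(1))$, because the two modules become isomorphic on idempotent truncation to $\B_2(0)$, respectively $\B^{\rm w}_{1,1}(0)$. This agrees with (a) and (b).

\begin{Lemma}\label{descent}
Let $p=0$ and $d\in\Z$. The block relation of $\B_N(d)$, and that of $\B^{\rm w}_{k,l}(d)$, is generated by the $d$-reflections between its labels.
\end{Lemma}

\begin{proof}
For $\B_N(d)$, put $Y=\beta(\la)+1-d/2$. A $d$-reflection replaces two distinct $x,y\in Y$ by $-y,-x$, so it preserves the block. Call $x\in Y$ \emph{free} if $x>0$ and $-x\notin Y$. If $Y$ has two free elements, or if it has one and contains $0$, then a reflection lowers $|\la|$. So every label is connected to a \emph{terminal} one, for which neither holds.

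Within a block, the multiset of absolute values of $Y$ is fixed, so $Y$ is determined by its free elements. If $0\notin Y$, the parity of their number is also fixed. Hence two distinct terminal labels in a block have one free element each, say $x$ and $x'$. The reflection of $x$ and $-x'$ carries the first to the second.

For $\B^{\rm w}_{k,l}(d)$, put $U=\beta(\la)$ and $V=d-1-\beta(\nu)$. The nontrivial $d$-reflections are the exchanges of some $a\in U\setminus V$ with some $a'\in V\setminus U$. They preserve the block, and they lower the sizes when $a>a'$. So every label is connected to one for which $U\setminus V$ is an initial segment of the symmetric difference of $U$ and $V$. This symmetric difference and $U\cap V$ are fixed within a block. The sets $U$ of two such labels in a block are therefore nested. No $\beta$-set properly contains another, so the two labels are equal.
\end{proof}

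The idempotent truncation in the next proof is that of \cite{BCD}.

\begin{Prop}\label{zero}
Theorem~\ref{A} holds when $p=0$.
\end{Prop}

\begin{proof}
Put $A=\cba$ and $d_r=\bar\delta_r/m$. For $c\in\Z_m^n$, let
\[
\pi_c=\prod_{i=1}^n\Big(\frac1m\sum_{a\in\Z_m}\xi^{-c_ia}t_i^a\Big).
\]
These are orthogonal idempotents with sum $1$. Apply the Fourier transform to the label of each strand. This shows that $\pi_cA\pi_{c'}$ has a basis of elements $\pi_cD\pi_{c'}$, where $D$ runs over the unlabelled diagrams, with rows coloured by $c$ and $c'$, whose vertical strands join equal colours and whose arcs join opposite colours. These elements multiply as Brauer diagrams, a loop with colours $\pm r$ having value $d_r$. If $c$ has $k_r$ entries equal to $r$, it follows that
\[
\pi_cA\pi_c\cong\bigotimes_{r=-r}\B_{k_r}(d_r)\otimes\bigotimes_{\{r,-r\},\ r\ne-r}\B^{\rm w}_{k_r,k_{-r}}(d_r).
\]

Say that $\la$ \emph{fits} $c$ if its components form a label of this tensor product. Every such $\la$ lies in $\La_{m,n}$. By \eqref{cell} and the description of $S^\la$ as an induced module, $\pi_c\Delta(\la)$ is the tensor product, over $\prod_r\mathfrak S_{|\la^{(r)}|}$, of a space of coloured diagrams with $\bigotimes_rS^{\la^{(r)}}$. These diagrams have top row $c$, no bottom arc, and a fixed bottom row with $|\la^{(r)}|$ vertices of colour $r$. Sorting their strands by colour, we see that $\pi_c\Delta(\la)$ is the tensor product of the corresponding cell modules if $\la$ fits $c$, and is zero otherwise.

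The functor $M\mapsto\pi_cM$ is exact, and gives a bijection from the simple modules that it does not kill to the simple $\pi_cA\pi_c$-modules. Each simple $A$-module survives for some $c$. So $\Delta(\la)$ and $\Delta(\mu)$ share a composition factor if and only if $\pi_c\Delta(\la)$ and $\pi_c\Delta(\mu)$ do for some $c$. Thus $\sim$ is generated by the block relations of the algebras $\pi_cA\pi_c$. By Theorem~\ref{known} and Lemma~\ref{descent}, it is generated by the $(r,d_r)$-reflections, with $d_r\in\Z$, between labels fitting a common $c$.

Finally, let $\mu$ be a reflection of $\la\in\La_{m,n}$ with $|\mu|\le|\la|$. Then both fit a sequence $c$ having $|\la^{(s)}|$ entries $s$ for each $s$, together with $n-|\la|$ further entries $0$.
\end{proof}

\section{Proof of Theorems~\ref{A} and~\ref{Bthm}}

We first prove a statement which is uniform in the characteristic.

\begin{Theorem}\label{uniform}
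The relation $\sim$ on $\La_{m,n}$ is generated by $\approx$ and the $(r,d)$-reflections with $\bar\delta_r=md$ in $F$.
\end{Theorem}

\begin{proof}
Let $R=\Z[\zeta][x_0,\dots,x_{\lfloor m/2\rfloor}]$, put $x_{-a}=x_a$, and let $A=\B_{m,n}(\boldsymbol x)$ over $R$. The ring $R$ is regular. By Lemma~\ref{generic} and Maschke's theorem, $A$ is semisimple over the fraction field. Let $\fq$ be the kernel of the map $R\to F$ given by $\zeta\mapsto\xi$ and $x_a\mapsto\delta_a$. Then $\sim$ equals $\sim_\fq$. By Lemma~\ref{purity}, it suffices to examine the primes $\fp\subset\fq$ of height one.

Suppose $k(\fp)$ has positive characteristic. Then $\fp\cap\Z[\zeta]$ is maximal, so it equals $\fq\cap\Z[\zeta]$. As $\fp$ has height one, $\fp=(\fq\cap\Z[\zeta])R$. This prime occurs exactly when $p>0$. The variables $x_0,\dots,x_{\lfloor m/2\rfloor}$ remain algebraically independent in $k(\fp)$. By Lemmas~\ref{generic} and~\ref{group}, the relation $\sim_\fp$ is $\approx$. If $p=0$, there is no such prime, and $\approx$ is equality.

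Suppose $k(\fp)$ has characteristic zero. Put
\[
f_{r,d}=\sum_{a\in\Z_m}\zeta^{ra}x_a-md\in R .
\]
By Proposition~\ref{zero}, the relation $\sim_\fp$ is generated by the $(r,d)$-reflections with $f_{r,d}\in\fp$. For these we have $f_{r,d}\in\fq$, that is, $\bar\delta_r=md$ in $F$.

Conversely, let $f_{r,d}\in\fq$. This polynomial is monic of degree one in $x_0$. It therefore generates a prime $\fp\subset\fq$ of height one whose residue field has characteristic zero. So all $(r,d)$-reflections within $\La_{m,n}$ occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (a) follows from Theorem~\ref{uniform} and Lemma~\ref{group}.

Suppose $p\mid m$. The condition $\bar\delta_r=md$ now reads $\hat\delta(\xi^r)=0$, and does not involve $d$. Put $u=\xi^r$, and note that $\hat\delta(u)=\hat\delta(u^{-1})$. An $(r,d)$-reflection lowers both $n_u$ and $n_{u^{-1}}$ by $t$ if $u\ne u^{-1}$, and lowers $n_u$ by $2t$ otherwise. So the functions in (b) are constant on blocks.

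For the converse, let $\la$ have minimal size in its block, and let $\hat\delta(u)=0$ with $u=\xi^r$. Suppose that $u\ne u^{-1}$ and $n_u(\la),n_{u^{-1}}(\la)\ge1$, or that $u=u^{-1}$ and $n_u(\la)\ge2$. Choose an $m$-partition $\mu$ whose counts are those of $\la$ with $n_u$ lowered by one and then $n_{u^{-1}}$ lowered by one. Add a box to the first row of $\mu^{(r)}$, then a box to the first row of the component $-r$, and call the result $\tilde\la$. By Lemma~\ref{group}, $\tilde\la\approx\la$. Also $\mu$ is an $(r,d)$-reflection of $\tilde\la$, with $t=1$, for some integer $d$. Hence $\mu\sim\la$, contrary to minimality.

So whenever $\hat\delta(u)=0$, we have $\min(n_u(\la),n_{u^{-1}}(\la))=0$ if $u\ne u^{-1}$, and $n_u(\la)\le1$ if $u=u^{-1}$. The functions in (b) therefore determine every $n_u(\la)$. By Lemma~\ref{group}, they determine the block.
\end{proof}

\begin{Cor}\label{walled}
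Over any field $F$, the block relation of $\B^{\rm w}_{k,l}(\delta)$ is generated by equality of the sizes and $p$-cores of both components, together with the $d$-reflections between labels for the integers $d$ equal to $\delta$ in $F$.
\end{Cor}

\begin{proof}
Apply Lemma~\ref{purity} to $\B^{\rm w}_{k,l}(x)$ over $\Z[x]$. Lemma~\ref{generic} deals with the prime $(p)$, and Lemma~\ref{descent} with the primes $(x-d)$. The other fibres of characteristic zero are semisimple by Theorem~\ref{known}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bthm}]
Condition (1) is necessary because $FW_{m,n}$ is a quotient of $\cba$. Assume it holds, so that $\approx$ is equality. By Theorem~\ref{A}, it remains to find, for each $r$, the set $D_r$ of integers $d$ such that $\La_{m,n}$ contains an $(r,d)$-reflection with $t>0$.

Let $r=-r$. As $m\ge2$, we may use another component to adjust the total size. By Lemma~\ref{descent}, we have $d\in D_r$ if and only if the complex algebra $\B_N(d)$ is not semisimple for some $2\le N\le n$. For $d\ne0$, the algebra $\B_N(d)$ is not semisimple exactly when $d\in\Z(N)$ \cite{R,RS}. The sets $\Z(N)$ increase with $N$ and contain $0$, and $\B_2(0)$ is not semisimple. Hence $D_r=\Z(n)$.

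Let $r\ne-r$. Take a reflection of $\la$ with $t>0$, and put $k=|\la^{(r)}|$ and $l=|\la^{(-r)}|$. Elements of $\beta(\la^{(r)})$ are at most $k-1$, and integers outside it are at least $-k$. Thus
\[
-k\le a-t<a\le k-1,\qquad -l\le b-t<b\le l-1 .
\]
Since $d=a+(b-t)+1$, we get $|d|\le k+l-2\le n-2$. Conversely, let $|d|\le n-2$. Take $\la^{(-r)}=(1)$, and let $\la^{(r)}$ consist of $|d|+1$ boxes, in one column if $d\ge0$ and in one row if $d<0$. Use $\la^{(0)}$ to make $|\la|=n$. Then $a=d$ and $b=0$ give an $(r,d)$-reflection with $t=1$.
\end{proof}

\begin{Remark}\label{error}
For $m=n=2$, the set of excluded values in \cite[Theorem~A(a)]{RX} is empty. However, if $\delta_0=\delta_1=1$, then $(1-t_1)e_1(1-t_1)$ spans a nonzero ideal of square zero. Theorem~\ref{Bthm} detects this through $\bar\delta_1=0$.
\end{Remark}

\section{Proof of Theorem~\ref{C}}

In this section $p>0$ and $\delta\in\mathbb F_p$. A \emph{reflection} is a $d$-reflection with $d=\delta$ in $\mathbb F_p$. The symbol $\approx$ denotes equality of sizes and $p$-cores, component by component.

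We use the abacus \cite[\S2.7]{JK}. The elements of a $\beta$-set, or of a fixed translate of it, are \emph{beads}, and the residue classes modulo $p$ are \emph{runners}. Let $X$ be the set of beads on one runner. Lowering beads in steps of $p$ as far as possible turns $X$ into a set $\{b,b-p,b-2p,\dots\}$. We call $b$ the \emph{top} of $X$, and the number of steps its \emph{weight} $\wt X$. If $x\notin X$ lies on this runner, then $X\cup\{x\}$ has top $b+p$, and comparing sums gives
\begin{equation}\label{addbead}
\wt(X\cup\{x\})=\wt X+(x-b-p)/p .
\end{equation}
The tops of a partition $\la$ determine its $p$-core $\kappa$, and conversely. If $\wt\la$ is the total weight, then $|\la|=|\kappa|+p\wt\la$.

We first consider $\B_n(\delta)$ for $p=2h+1$ odd. Choose an even integer $d_0$ representing $\delta$, and put $Y(\la)=\beta(\la)+1-d_0/2$. A reflection replaces two distinct beads $x,y\in Y(\la)$ by $cp-x$ and $cp-y$, for some $c\in\Z$. Let $b_i$ be the top of $Y(\la)$ on runner $i$, and define
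\[
\gamma_0=2b_0/p,\qquad\gamma_j=(b_j+b_{-j}+p)/p,\qquad u_j=b_j-b_{-j}\qquad(1\le j\le h).
\]
Write $\gamma(\la)=(\gamma_0,\dots,\gamma_h)$. Moving a bead between the runners $j$ and $-j$ preserves $\gamma$ and changes $u_j$ by $\pm2p$. In particular, $\gamma$ is constant on blocks.

Call a $p$-core \emph{reduced} if $|u_j|<2p$ for all $j$. Since $p\nmid u_j$, each value of $\gamma$ that occurs is taken by exactly $2^h$ reduced cores. Let $\la^\circ$ be the unique reduced core with the same $\gamma$ as $\la$ and the same $u_j$ modulo $4p$. For a $p$-core $\kappa$, let $w_n(\kappa)$ be the largest integer $w$ such that $|\kappa|+pw\le n$ and $|\kappa|+pw\equiv n\pmod2$.

\begin{Defn}\label{graph}
The vertices of the graph $\Gamma_n(\gamma)$ are the reduced cores $\kappa$ with $\gamma(\kappa)=\gamma$ and $w_n(\kappa)\ge0$. Two vertices $\kappa,\tilde\kappa$ are adjacent if their vectors $(u_1,\dots,u_h)$ differ
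\begin{itemize}
\item[(1)] in exactly one place $j$, and $w_n(\kappa)+w_n(\tilde\kappa)\ge\gamma_j-\gamma_0$, or
\item[(2)] in exactly two places $i,j$, and $w_n(\kappa)+w_n(\tilde\kappa)\ge|\gamma_i-\gamma_j|$.
\end{itemize}
\end{Defn}

\begin{Theorem}\label{cube}
Let $p$ be odd and $\la,\mu\in\La_{1,n}$. Then $\la\sim\mu$ for $\B_n(\delta)$ if and only if $\gamma(\la)=\gamma(\mu)$ and $\la^\circ,\mu^\circ$ lie in the same connected component of $\Gamma_n(\gamma(\la))$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the block of $\la$ depends only on $\la^\circ$.} Raising the two highest beads on runner $0$ by $p$ is a reflection which adds $2$ to the weight. Labels with the same core have weights of the same parity, so they lie in one block.

Suppose $u_j>2p$. Up to $\approx$, we may put all the weight on runner $0$. The reflection with $c=\gamma_j$ replaces the beads $b_j,b_j-p$ by $b_{-j}+p,b_{-j}+2p$. It lowers $u_j$ by $4p$, lowers the size by $2u_j-4p$, and preserves the weight. The case $u_j<-2p$ is symmetric. So $\la$ lies in the same block as a label with core $\la^\circ$ and weight $\wt\la$. This proves the assertion, and also shows that
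\begin{equation}\label{wn}
w_n(\la^\circ)\ge\wt\la .
\end{equation}

\emph{Step 2: reflections give edges.} Let $\mu$ arise from $\la$ by replacing $x,y$ with $cp-x,cp-y$. If $x\equiv\pm y\pmod p$, then $\la^\circ=\mu^\circ$. Assume otherwise. Suppose $x$ lies on runner $j$ with $1\le j\le h$; the case of runner $-j$ is symmetric. Let the $b_i$ be the tops of $\la$. By \eqref{addbead}, the weight of $\la$ minus that of $\mu$ on runner $j$ is $(x-b_j)/p$. The weight of $\mu$ minus that of $\la$ on runner $-j$ is $(cp-x-b_{-j}-p)/p$. These two differences add up to $c-\gamma_j$. So the runners $\pm j$ contribute at least $|c-\gamma_j|$ to $\wt\la+\wt\mu$.

If $y$ lies on a runner $\pm i\ne0$, the same argument applies to $y$, and
\[
\wt\la+\wt\mu\ge|c-\gamma_j|+|c-\gamma_i|\ge|\gamma_i-\gamma_j| .
\]
If $y$ lies on runner $0$, let $X$ consist of the other beads on that runner. By \eqref{addbead}, this runner contributes $2\wt X+c-\gamma_0$. Hence
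\[
\wt\la+\wt\mu\ge|c-\gamma_j|+c-\gamma_0\ge\gamma_j-\gamma_0 .
\]
In both cases $\la^\circ$ and $\mu^\circ$ are adjacent, by \eqref{wn}.

\emph{Step 3: edges come from reflections.} Let $\kappa,\tilde\kappa$ be adjacent. Put $w=w_n(\kappa)$ and $\tilde w=w_n(\tilde\kappa)$, and let the $b_i$ be the tops of $\kappa$. Interchanging the names of opposite runners if necessary, we may assume that $\tilde\kappa$ arises by moving $b_j$ to $b_{-j}+p=\gamma_jp-b_j$ for each place $j$ where the two cores differ. Such a move changes the size by a number congruent to $\gamma_j$ modulo $2$. So $w+\tilde w$ has the parity of the sum of these $\gamma_j$.

In case (1), the integer $c=\gamma_j-w-\tilde w$ is even and at most $\gamma_0$. Hence $cp/2$ is a bead of $Y(\kappa)$ on runner $0$. Put $Z=Y(\kappa)\cup\{b_{-j}+p\}$, and define $\la,\mu$ by
\[
Y(\la)=Z\setminus\{b_{-j}+p-wp\},\qquad Y(\mu)=Z\setminus\{b_j-\tilde wp\}.
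\]
They have cores $\kappa,\tilde\kappa$ and weights $w,\tilde w$, so they lie in $\La_{1,n}$. The two deleted numbers add up to $cp$. Thus the reflection of $b_j-\tilde wp$ and $cp/2$ carries $\la$ to $\mu$.

In case (2), assume $\gamma_i\ge\gamma_j$. Write $\gamma_i-\gamma_j=\alpha+\tilde\alpha$ with $0\le\alpha\le w$ and $0\le\tilde\alpha\le\tilde w$. Let $e\in\{0,1\}$ be the common parity of $w-\alpha$ and $\tilde w-\tilde\alpha$. Obtain $\la$ from $\kappa$ by raising $b_j$ by $\alpha p$ and $b_0$ by $ep$. The reflection with $c=\gamma_i$ replaces $b_i$ and $b_j+\alpha p$ by $b_{-i}+p$ and $b_{-j}+p+\tilde\alpha p$. It yields a partition $\mu$ with core $\tilde\kappa$. The weights of $\la$ and $\mu$ are $\alpha+e$ and $\tilde\alpha+e$, so both lie in $\La_{1,n}$.

The theorem now follows from Theorem~\ref{A}(a).
\end{proof}

For example, let $p=3$ and $\delta=d_0=0$. The reduced cores with $\gamma=(-2,1)$ are $(1)$ and $(1,1)$. Their values of $w_5$ are $0,1$, and their values of $w_7$ are $2,1$. The partition $(3,2)$ has core $(1,1)$. So $(1)$ and $(3,2)$ lie in different blocks of $\B_5(0)$, but in the same block of $\B_7(0)$.

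\begin{proof}[Proof of Theorem~\ref{C}(a)]
For fixed $\gamma$ and large $n$, the graph $\Gamma_n(\gamma)$ has $2^h$ vertices and all edges of type (1), so it is connected. Hence, for each parity, the limiting blocks are the fibres of $\gamma$. Every vertex of $\Gamma_n(\gamma)$ is the core of a label, so the first assertion is Theorem~\ref{cube}.

By moving beads from runner $0$ to the runners $1,\dots,h$, we can find a core with $\gamma_j-\gamma_{j-1}\ge p$ for $1\le j\le h$. Consider the reduced cores with this $\gamma$. Changing one place $j$ changes the size by $p-|u_j|$, which is less than $p$ in absolute value. Let $n$ be $p$ more than the largest of their sizes. Then $0\le w_n(\kappa)\le h$ for all of them. So $\Gamma_n(\gamma)$ has $2^h$ vertices and no edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
A reflection replaces $x,y\in\beta(\la)$ by $x-t,y-t$, where $x+y-t\equiv\delta\pmod2$. Let $b>b'$ be the two tops of $\beta(\la)$.

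Suppose $\delta=0$. Then $x-t\equiv y$ and $y-t\equiv x$, so the core is preserved. Let $\la_w$ be obtained from the core by raising the $w$ highest beads on the runner of $b'$ by $2$. For $w\ge1$, put $g=b'+2-2w$. Then $g\notin\beta(\la_w)$, while $g+1,g+2\in\beta(\la_w)$. Lowering these two beads by $1$ is a reflection from $\la_w$ to $\la_{w-1}$. So all labels with a given core lie in one block.

Suppose $\delta=1$, and let $t>0$. By \eqref{content}, a reflection lowers the number of boxes of even content by the number of even integers in $(x-t,x]$ plus the number in $(y-t,y]$. The map $c\mapsto x+y-t+1-c$ exchanges these two intervals of integers and preserves parity. So the stated invariant is constant on blocks.

Now let $\la$ have minimal size in its block, and put $w=\wt\la$. If $w\ge2$, then up to $\approx$ the weight is carried by two beads $b+2(w-1)$ and $b'+2$. Lowering both by $2$ is a reflection, so in fact $w\le1$. If $b-b'\ge5$, then up to $\approx$ the weight is carried by the bead $b+2w$. The reflection with $t=b-b'-4$ moves $b+2w$ and $b-2$ to the vacant positions $b'+4+2w$ and $b'+2$, again contrary to minimality. So $b-b'\le3$, which means that the core is $\emptyset$ or $(1)$. The parity of $n$ now determines the core. The invariant determines $w$, because each domino has one box of even content.
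\end{proof}

It remains to treat the walled Brauer algebras. Let $L=\{z\in\Z^p\mid\sum_iz_i=0\}$, where $\Z^p$ has the orthonormal basis $\be_0,\dots,\be_{p-1}$. For a partition $\nu$, define $z(\nu)\in L$ by requiring the top of $\beta(\nu)$ on runner $i$ to be $i+p(z_i-1)$. The size of the core is then
\[
Q(z)=\sum_{i=0}^{p-1}\Big(\frac p2z_i^2+iz_i\Big).
\]
The \emph{abacus coordinates} in Theorem~\ref{C}(c) are the vectors $z(\nu)$ and the weights of the components. These and $n$ are written in binary.

Define a linear involution $\sigma$ by $\sigma\be_i=-\be_{\delta-1-i}$, with indices read modulo $p$. To a label $(\la,\nu)$ of $\B^{\rm w}_{k,l}(\delta)$ we attach $v=\sigma z(\nu)-z(\la)$. Then $z(\la)$ lies in
\[
L_v=\{z\in L\mid Q(z)\le k,\ Q(\sigma(z+v))\le l\}.
\]

\begin{Theorem}\label{lens}
Two labels of $\B^{\rm w}_{k,l}(\delta)$ lie in the same block if and only if they have the same $v$ and their points $z(\la)$ are joined by a path in $L_v$ with steps of the form $\be_j-\be_i$.
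\end{Theorem}

\begin{proof}
We use Corollary~\ref{walled}. The congruence $a+b-t+1\equiv\delta$ says that, if the bead of $\la$ moves from runner $i$ to runner $j$, then the bead of $\nu$ moves from runner $\delta-1-j$ to runner $\delta-1-i$. So a reflection adds $\be_j-\be_i$ to both $z(\la)$ and $\sigma z(\nu)$. This proves necessity.

On $L$ we have $Q(z)\equiv\sum_iiz_i\pmod p$, and this linear form modulo $p$ is $\sigma$-invariant. The congruence $k-Q(z)\equiv l-Q(\sigma(z+v))\pmod p$ holds at the point of a given label, so it holds for all $z\in L$. Choosing suitable weights, we see that every point of $L_v$ comes from a label with invariant $v$.

Let $(\la,\nu)$ and $(\tilde\la,\tilde\nu)$ be two such labels with $z(\tilde\la)=z(\la)+\be_j-\be_i$, where $i=j$ is allowed. Up to $\approx$, we may assume that the whole weight of $\la,\tilde\la,\nu,\tilde\nu$ is carried by the highest bead on runner $i$, $j$, $\delta-1-j$, $\delta-1-i$, respectively. Then $\tilde\la$ arises from $\la$ by moving just this bead, and likewise $\tilde\nu$ from $\nu$. Both beads are lowered by $|\la|-|\tilde\la|=|\nu|-|\tilde\nu|$. This is a reflection, which proves sufficiency.
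\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(c)]
Let $p\nmid m$ and $n=k+l$. Regard a label of $\B^{\rm w}_{k,l}(0)$ as an element of $\La_{m,n}$ supported on the components $1$ and $-1$. Along any chain in Theorem~\ref{A}(a) starting at such an element, the difference $|\la^{(1)}|-|\la^{(-1)}|$ stays equal to $k-l$. Forgetting the other components therefore gives a chain of labels of $\B^{\rm w}_{k,l}(0)$. Conversely, any chain in Corollary~\ref{walled} is a chain in $\La_{m,n}$. So two of these labels lie in the same block of $\B_{m,n}(\boldsymbol0)$ if and only if they do for $\B^{\rm w}_{k,l}(0)$. Note that $Q\circ\sigma=Q$ on $L$ when $\delta=0$.

We reduce from the NP-complete problem \textsc{Subset Sum} \cite{GJ}. An instance consists of positive integers $s_1,\dots,s_N$ with sum $S$ and an integer $T$ with $0\le T\le S$. It asks whether some subfamily has sum $T$. Let $p$ be the least prime with $p>m$ and $p\ge2N+3$. Put $a_0=S$ and $a_i=-s_i$ for $1\le i\le N$, and set
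\[
q=\sum_{i=0}^N(\be_{2i}-\be_{p-1}),\qquad H=S+2Q(q),\qquad K=H+2S+1 .
\]
Define $g\in L$ by $g_{2i+1}=g_{2i}+a_i$ for $0\le i\le N$, and $g_j=(j+1)K$ for all other $j\le p-2$. Any two coordinates of $g$ differ by more than $H$, unless they form one of the pairs $\{2i,2i+1\}$ with $i\le N$. Take $v=-2g$ and
\[
k=Q(q+g)+p(S-T)+p-1,\qquad l=Q(q-g)+pT+p-1 .
\]

For $y\in L$, put $P(y)=Q(q+y)-Q(q)$ and $E(y)=\lfloor P(y)/p\rfloor$. We have $Q(q\pm g+y)=Q(q\pm g)+P(y)\pm p\langle g,y\rangle$. So $q+g+y$ lies in $L_v$ if and only if
\begin{equation}\label{slab}
E(y)-T\le\langle g,y\rangle\le S-T-E(y).
\end{equation}
Since $Q\ge0$ on $L$, we have $E\ge-Q(q)$. Thus \eqref{slab} confines $\langle g,y\rangle$ to an interval of length $H$, and the only possible steps are $\pm(\be_{2i+1}-\be_{2i})$ with $i\le N$. A path from $y=0$ therefore stays among the vectors $y=\sum_{i=0}^Nc_i(\be_{2i+1}-\be_{2i})$ with $c_i\in\Z$. For these,
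\[
\langle g,y\rangle=\sum_ia_ic_i,\qquad P(y)=\sum_i\big(pc_i(c_i-1)+c_i\big).
\]
As $N+1<p$, we get $E(y)\ge0$, with equality if and only if all $c_i\in\{0,1\}$.

Let $y^*$ be the vector with all $c_i=1$. We claim that $0$ and $y^*$ are joined by a path satisfying \eqref{slab} if and only if the instance has a solution. Given a solution $I$, raise the $c_i$ from $0$ to $1$ one at a time: first those with $i\in I$, then $c_0$, then the rest. The value $\langle g,y\rangle$ falls from $0$ to $-T$, jumps to $S-T$, and falls to $0$. So \eqref{slab} holds throughout.

Conversely, any path from $0$ to $y^*$ has a step that changes $c_0$, and this step changes $\langle g,y\rangle$ by $S$. By \eqref{slab}, both of its ends have $E=0$, and the end with $c_0=0$ has $\langle g,y\rangle=-T$. At that end all $c_i$ lie in $\{0,1\}$ and $\sum_{i\ge1}s_ic_i=T$. This proves the claim.

For $y\in\{0,y^*\}$, take a pair $(\la,\nu)$ with $z(\la)=q+g+y$, $\wt\la=S-T$, $z(\nu)=\sigma(q-g+y)$ and $\wt\nu=T$. It is a label, since $k-|\la|=l-|\nu|=p-1-P(y)\ge0$. By Theorem~\ref{lens}, these two labels lie in the same block if and only if the instance has a solution. Finally, $p=O(N+m)$ by Bertrand's postulate, so all the data can be computed in polynomial time.
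\end{proof}

\end{document}
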